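\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand\CC{\mathbb{C}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\HH{\tilde{\mathfrak H}}

\title{Zhedanov's Algebra $AW(3)$ as the Spherical Subalgebra of the\\
Rank One Double Affine Hecke Algebra. A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Koornwinder proved that the spherical subalgebra of the double affine Hecke
algebra (DAHA) of type $(C_1^\vee,C_1)$ is Zhedanov's algebra $AW(3)$ with a
prescribed value of the Casimir operator. We give a short proof which starts
from the defining relations and uses neither Askey--Wilson polynomials nor
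computer algebra. The DAHA is a tensor product of two affine Hecke algebras
over a two-dimensional algebra. Splitting this product along two idempotents
gives injectivity and surjectivity at once. The antispherical case needs no
further computation. The theorems on centralizers and centers are also
recovered.
\end{abstract}

\section{Introduction}

The algebra $AW(3)$ goes back to Zhedanov's paper \cite{Zh} of 1991. It
records the relations between the Askey--Wilson $q$-difference operator and
multiplication by the variable. For these two operators the Casimir element
$Q$ of $AW(3)$ takes a constant value $Q_0$, and the quotient by $Q=Q_0$ is
denoted by $AW(3,Q_0)$.

A second algebraic approach to the Askey--Wilson polynomials comes from
Cherednik's double affine Hecke algebras \cite{Ch}. The relevant one is the
DAHA $\HH$ of type $(C_1^\vee,C_1)$, see Sahi \cite{Sa}, Noumi \& Stokman
\cite{NS} and Macdonald \cite[Ch.~6]{Ma}. Its spherical subalgebra is $P\HH P$,
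where $P$ is the symmetrizing idempotent. Oblomkov \cite{Ob} identified this
algebra for $q=1$ with the coordinate ring of a cubic surface.

For $q$ not a root of unity, Koornwinder \cite[Theorem~3.2]{K2} showed that
$P\HH P$ is isomorphic to $AW(3,Q_0)$. The relations and the injectivity come
from his earlier paper \cite{K1}, which uses computer algebra and faithful
representations of both algebras. Surjectivity is proved by an induction based
on twelve leading-term formulas, and twelve more are needed in the
antispherical case. Ito \& Terwilliger \cite{IT} derived the
$q$-commutator relations by hand. Terwilliger \cite{Te} then obtained the whole
theory, in a universal form and for $q^2\ne1$ in our notation, by computing in
an explicit basis of the DAHA. There the Casimir element takes \S\S~8--9,
injectivity takes \S\S~10--12, and generation is treated separately in \S~13.

In the present proof no element of $\HH$ is expanded in a basis. Two
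observations replace these computations.
\begin{enumerate}\itemsep=0pt
\item
The algebra $\HH$ is the tensor product of two affine Hecke algebras over
$\CC P\oplus\CC(1-P)$. So $P\HH P$ splits into two summands, each a free
bimodule of rank one over two polynomial rings. This gives a basis of $P\HH P$,
and with it both injectivity and surjectivity (Lemma~\ref{basis}).
\item
The Casimir relation is the compression by $P$ of a single identity which is
linear in the Hecke generators (formula \eqref{key}).
\end{enumerate}
Several ingredients are taken from earlier work. The elements $x$, $y$, $z$
below are Oblomkov's. The companion element $z'$, the cyclic symmetry and
Lemma~\ref{pair}(i) are in \cite{IT}, and Steps 1 and 2 in the proof of
Proposition~\ref{hom} shorten the argument of \cite[\S~5]{IT}. The idea of
viewing the DAHA as a bimodule over $\CC[x]$ and $\CC[y]$ is in \cite{Te}, and
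our map $E$ is the compression of the map $h\mapsto th-ht^{-1}$ used there.

Section~\ref{s2} puts the two algebras in a convenient form. The known facts
collected there are all proved, so that nothing is quoted except definitions.
The main theorem is proved in Section~\ref{s3}, and its antispherical version
in Section~\ref{s4}. Section~\ref{s5} deals with centralizers and centers.

\subsection*{Conventions}

The parameters $q,a,b,c,d$ are nonzero complex numbers with $q^2\ne1$. This
is weaker than what is assumed in \cite{K2}. We write $e_1,e_2,e_3,e_4$ for the
elementary symmetric polynomials in $a,b,c,d$. Fix $p$, $k$, $l$ with $p^2=q$,
$k^2=ab$, $l^2=cd$, and put
\begin{gather*}
r:=q-q^{-1},\qquad s:=p-p^{-1},\qquad \sigma:=kl/p,\qquad
\theta:=p^{-1}k+pk^{-1},\\
\tau_t:=k+k^{-1},\qquad \tau_u:=(a+b)/k,\qquad
\tau_v:=l/p+p/l,\qquad \tau_w:=(c+d)/l,\\
\alpha:=\theta\tau_u+\tau_v\tau_w,\qquad
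\beta:=\theta\tau_v+\tau_w\tau_u,\qquad
\gamma:=\theta\tau_w+\tau_u\tau_v,\\
\omega:=\theta^2+\tau_u^2+\tau_v^2+\tau_w^2+\theta\tau_u\tau_v\tau_w
-(p+p^{-1})^2.
\end{gather*}
The inverse of an algebra element $g$ is written $\bar g$. We call an
invertible $g$ \emph{quadratic} if $g+\bar g$ is a scalar, and we denote this
scalar by $\tau_g$.

\section{Summary of known results}\label{s2}

\subsection{Zhedanov's algebra}

Put $\nu:=q+q^{-1}$. As in \cite[\S~2.2]{K2}, the algebra $AW(3,Q_0)$ has
generators $K_0$, $K_1$ and relations
\begin{gather}
\nu K_1K_0K_1-K_1^2K_0-K_0K_1^2=BK_1+C_0K_0+D_0,\label{aw1}\\
\nu K_0K_1K_0-K_0^2K_1-K_1K_0^2=BK_0+C_1K_1+D_1,\label{aw2}
\end{gather}
and $Q=Q_0$, where
\begin{align*}
Q:={}&(K_1K_0)^2-(\nu^2-1)(K_0K_1)^2+\nu K_0^2K_1^2+\nu(C_0K_0^2+C_1K_1^2)\\
&+B\bigl((\nu+1)K_0K_1+K_1K_0\bigr)+(\nu+1)(D_0K_0+D_1K_1).
\end{align*}
The constants are
\begin{gather*}
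B:=(1-q^{-1})^2(e_3+qe_1),\qquad C_0:=r^2,\qquad C_1:=q^{-1}r^2e_4,\\
D_0:=-q^{-3}(1-q)^2(1+q)(e_4+qe_2+q^2),\qquad
D_1:=-q^{-3}(1-q)^2(1+q)(e_1e_4+qe_3),\\
\begin{aligned}
Q_0:=q^{-4}(1-q)^2\bigl(&q^4(e_4-e_2)+q^3(e_1^2-e_1e_3-2e_2)
-q^2(e_2e_4+2e_4+e_2)\\
&+q(e_3^2-2e_2e_4-e_1e_3)+e_4(1-e_2)\bigr).
\end{aligned}
\end{gather*}
Part (i) of the next lemma is a change of notation, compare \cite[\S~16]{Te}.
Part (ii) is essentially \cite[Lemma~2.1]{K1}.

\begin{Lemma}\label{aw}
Put $x:=K_1$, $y:=\sigma^{-1}K_0$, and define $z$, $z'$ by
\begin{equation}\label{r1}
yx+pz+p^{-1}z'=\gamma,\qquad xy+p^{-1}z+pz'=\gamma.
\end{equation}
{\rm(i)} The defining relations of $AW(3,Q_0)$ are equivalent to
\begin{gather}
pzy-p^{-1}yz+rx=s\alpha,\qquad pxz-p^{-1}zx+ry=s\beta,\label{r2}\\
zz'=qx^2+q^{-1}y^2-p\alpha x-p^{-1}\beta y+\omega.\label{r3}
\end{gather}
{\rm(ii)} The elements $x^my^n$ and $x^mzy^n$ $(m,n\ge0)$ span $AW(3,Q_0)$.
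\end{Lemma}

\begin{proof}
(i) Multiplying out the definitions gives
\begin{gather*}
pe_4\alpha=e_1e_4+qe_3,\qquad pq\sigma\beta=e_4+qe_2+q^2,\qquad
q\sigma\gamma=e_3+qe_1,\\
qe_4\omega=(e_4+q^2)e_2+qe_1e_3-(1-q)^2e_4.
\end{gather*}
For the last formula use $e_1e_3=(ab+cd)(a+b)(c+d)+cd(a+b)^2+ab(c+d)^2$. Hence
\[
B=\sigma s^2\gamma,\quad C_1=\sigma^2r^2,\quad D_0=-\sigma rs\beta,\quad
D_1=-\sigma^2rs\alpha,\quad Q_0=\sigma^2(s^2\gamma^2-r^2\omega).
\]
So \eqref{aw1} and \eqref{aw2} state the vanishing of
\begin{align*}
R_1&:=\nu xyx-x^2y-yx^2-s^2\gamma x-r^2y+rs\beta,\\
R_2&:=\nu yxy-y^2x-xy^2-s^2\gamma y-r^2x+rs\alpha.
\end{align*}
Since $r\ne0$, the system \eqref{r1} has a unique solution, given by
\begin{equation}\label{z}
rz=s\gamma-pyx+p^{-1}xy,\qquad rz'=s\gamma-pxy+p^{-1}yx.
\end{equation}
Substitution turns \eqref{r2} into $R_2=0$, $R_1=0$, and it yields
\begin{equation}\label{zz}
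r^2zz'=q\,yx^2y+q^{-1}xy^2x-xyxy-yxyx-s^2\gamma(xy+yx)+s^2\gamma^2.
\end{equation}
In the free algebra we now find
\[
\sigma^{-2}Q+r^2zz'+q\,yR_1+q^{-1}R_2x
=s^2\gamma^2+r^2(qx^2+q^{-1}y^2-p\alpha x-p^{-1}\beta y).
\]
Thus, given $R_1=R_2=0$, the relation $Q=Q_0$ is equivalent to \eqref{r3}.

(ii) Order the words in $x$, $y$ by length and then lexicographically, with
$x<y$. The relations $R_1=0$, $R_2=0$ and \eqref{r3} (see \eqref{zz}) express
$yxx$, $yyx$ and $yxyx$ in terms of smaller words. So the algebra is spanned by
the words containing none of these three, that is, by $x^my^n$ and
$x^m(yx)y^n$. Now eliminate $yx$ by \eqref{z}.
\end{proof}

\subsection{The double affine Hecke algebra of type $(C_1^\vee,C_1)$}

The algebra $\HH$ has generators $T_1$, $T_0$, $Z^{\pm1}$ and relations
\begin{alignat*}{2}
(T_1+ab)(T_1+1)&=0,&\qquad (T_0+q^{-1}cd)(T_0+1)&=0,\\
(T_1Z+a)(T_1Z+b)&=0,&\qquad (qT_0Z^{-1}+c)(qT_0Z^{-1}+d)&=0,
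\end{alignat*}
see \cite[\S~3]{K1}. In \cite{K2} the same algebra is written in terms of
$T_1$, $Z$ and $Y:=T_1T_0$. Put
\[
t:=-T_1/k,\qquad u:=\bar tZ^{-1},\qquad v:=-pT_0/l,\qquad w:=(p\,tuv)^{-1}.
\]
Then $\bar u$ is conjugate to $-T_1Z/k$, and $\bar w$ is conjugate to
$-qT_0Z^{-1}/l$. So $\HH$ is presented by invertible generators $t,u,v,w$ and
relations
\begin{equation}\label{daha}
g+\bar g=\tau_g\quad(g=t,u,v,w),\qquad tuvw=p^{-1}.
\end{equation}

\begin{Lemma}\label{pair}
Let $F(g,h)$ be the algebra generated by $g$, $h$ with only the relations
$g^2=\tau_gg-1$ and $h^2=\tau_hh-1$. Put $X:=gh$ and $\xi:=X+\bar X$.
\begin{enumerate}\itemsep=0pt
\item[\rm(i)] We have $\xi=hg+\bar g\bar h$, and $\xi$ is central.
\item[\rm(ii)] The elements $X^n$, $X^ng$ $(n\in\ZZ)$ form a basis of $F(g,h)$.
\item[\rm(iii)] Both $\{1,g,h,gh\}$ and $\{1,g,h,hg\}$ are bases of $F(g,h)$
over $\CC[\xi]$.
\end{enumerate}
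\end{Lemma}

\begin{proof}
(i) The expression $\xi=gh+hg-\tau_hg-\tau_gh+\tau_g\tau_h$ is symmetric in $g$
and $h$. Hence $\xi=hg+\bar g\bar h$, which equals both $\bar g\xi g$ and
$h\xi\bar h$.

(ii) As $F(g,h)$ is a free product of two-dimensional algebras, the alternating
words in $g$, $h$ form a basis. Up to sign and modulo shorter words, the listed
elements are exactly these words.

(iii) The elements $1$, $\bar X$ form a basis of $\CC[X^{\pm1}]$ over
$\CC[\xi]$. By (ii), $\{1,g,\bar h\bar g,\bar h\}$ is then a basis over
$\CC[\xi]$, and therefore so is $\{1,g,h,hg\}$. The other case follows by
symmetry.
\end{proof}

For a quadratic element $g\in\HH$ put $[g]:=tg+\bar g\bar t$. By
Lemma~\ref{pair}(i) it equals $gt+\bar t\bar g$ and commutes with $t$ and $g$.
Since $tu=Z^{-1}$ and $tv=\sigma^{-1}Y$, we have
\[
[u]=Z+Z^{-1},\qquad [v]=\sigma^{-1}(Y+q^{-1}abcd\,Y^{-1}).
\]
Put $F_u:=F(t,u)$ and $F_v:=F(t,v)$. These are affine Hecke algebras, and they
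share the two-dimensional subalgebra $H_0$ generated by $t$. The following
lemma is a form of Sahi's PBW theorem \cite{Sa}. We prove it by the usual
device of constructing the regular module. For a related use of amalgamated
products see Johnson \cite{Jo}.

\begin{Lemma}\label{pbw}
The multiplication map $F_u\otimes_{H_0}F_v\to\HH$ is bijective.
\end{Lemma}

\begin{proof}
Let $G:=F(v,w)$, and let $G_0$ be its subalgebra generated by $v$. By
Lemma~\ref{pair}(ii) we can identify both $F_u\otimes_{H_0}F_v$ and
$G\otimes_{G_0}F_v$ with $V:=\CC[X^{\pm1}]\otimes F_v$. Here $X$ stands for
$tu$ in the first case and for $(p\,vw)^{-1}$ in the second. So $F_u$ and $G$
both act on $V$, and $tuvw$ acts as $p^{-1}$. Hence $V$ is an $\HH$-module.

The multiplication map $V\to\HH$ commutes with $F_u$ and with $G$. So it is
$\HH$-linear, and it sends $h\cdot(1\otimes1)$ to $h$. Conversely, $t$ and $v$
act on $1\otimes F_v$ by left multiplication, so that
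$f(tu)\,g\cdot(1\otimes1)=f\otimes g$ for $f\in\CC[X^{\pm1}]$ and $g\in F_v$.
Thus $h\mapsto h\cdot(1\otimes1)$ is the inverse map.
\end{proof}

In particular, we may regard $F_u$ and $F_v$ as subalgebras of $\HH$.

\section{The spherical subalgebra}\label{s3}

In the rest of the paper $ab\ne1$, that is, $k\ne k^{-1}$. The idempotents
\[
P:=(1-ab)^{-1}(T_1+1),\qquad P^-:=1-P
\]
span $H_0$ and satisfy $tP=kP$, $tP^-=k^{-1}P^-$. The \emph{spherical
subalgebra} is $P\HH P$, with unit element $P$. Define
\[
E(h):=(k-k^{-1})\,PhP\qquad(h\in\HH).
\]
Factors which commute with $t$ can be taken out of $E$, on the left and on the
right. For quadratic $g$ we have $P[g]P=kPgP+k^{-1}P(\tau_g-g)P$, and therefore
\begin{equation}\label{E}
E(g)=\bigl([g]-k^{-1}\tau_g\bigr)P,\qquad
E(\bar g)=\bigl(k\tau_g-[g]\bigr)P.
\end{equation}
From here on $x,y,z,z'$ denote the following elements of $\HH$:
\[
x:=[u],\qquad y:=[v],\qquad z:=[w],\qquad z':=[w'],\qquad
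\text{where } w':=vw\bar v.
\]

\begin{Proposition}\label{hom}
The elements $xP$, $yP$, $zP$, $z'P$ of $P\HH P$ satisfy
\eqref{r1}--\eqref{r3}.
\end{Proposition}

\begin{proof}
Put $X:=tu$, so that $x=X+\bar X$. By \eqref{daha},
\begin{equation}\label{w}
\bar w=pXv,\qquad \bar w'=pvX,\qquad pw=\bar v\bar X,\qquad pw'=\bar X\bar v.
\end{equation}
We omit the factor $P$ when writing relations in $P\HH P$.

\medskip\noindent
\textbf{Step 1: relations \eqref{r1}.}
From \eqref{w} and $v=\tau_v-\bar v$ we get
\[
vx=p^{-1}\bar w'-pw+\tau_v\bar u\bar t,\qquad
xv=p^{-1}\bar w-pw'+\tau_v\bar u\bar t.
\]
Apply $E$ and use \eqref{E}. The first identity becomes
\[
(y-k^{-1}\tau_v)x=p^{-1}(k\tau_w-z')-p(z-k^{-1}\tau_w)+\tau_v(\tau_u-k^{-1}x),
\]
that is, $yx+pz+p^{-1}z'=\gamma$. In the same way the second identity becomes
$xy+p^{-1}z+pz'=\gamma$.

\medskip\noindent
\textbf{Step 2: relations \eqref{r2}.}
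Elimination of $z'$ gives $pyx-p^{-1}xy+rz=s\gamma$. To derive this we used
only that $t,u,v,w$ are quadratic with product $p^{-1}$. The same is true of
$t,v,w,tu\bar t$, and $[tu\bar t]=tx\bar t=x$. So the relation stays valid when
$(x,y,z)$ and $(\tau_u,\tau_v,\tau_w)$ are permuted cyclically. This gives
\eqref{r2}.

\medskip\noindent
\textbf{Step 3: relation \eqref{r3}.}
Since $z=wt+\bar t\bar w$ and $w'=\tau_w-\bar w'$, we have
\[
zw'-\tau_w\bar t\bar w=wtw'-\bar t\,\bar w\bar w'.
\]
By \eqref{w}, each product on the right contains the square of a quadratic
element:
\begin{align*}
wtw'&=q^{-1}\bar v\,\bar u^2\,\bar t\bar v
=p^{-1}\tau_u\,w\bar v-q^{-1}(y\bar v-t),\\
\bar w\bar w'&=qXv^2X=p\tau_v\,\bar wX-q(xX-1).
\end{align*}
Here we used $\bar v\bar t\bar v=y\bar v-t$ and $X^2=xX-1$. Again by
\eqref{w}, $w\bar v=\tau_w\bar v-pX$ and $\bar wX=\tau_wX-p^{-1}\bar v$. Hence
\begin{equation}\label{key}
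zw'-\tau_w\bar t\bar w=(qx-p\tau_v\tau_w-\tau_ut)\,u
+(p^{-1}\tau_u\tau_w+\tau_v\bar t-q^{-1}y)\,\bar v+q^{-1}t-q\bar t.
\end{equation}
Apply $E$ and use \eqref{E}:
\begin{align*}
zz'-\tau_w^2={}&(qx-p\tau_v\tau_w-k\tau_u)(x-k^{-1}\tau_u)
+(q^{-1}y-p^{-1}\tau_u\tau_w-k^{-1}\tau_v)(y-k\tau_v)\\
&+(q^{-1}k-qk^{-1})(k-k^{-1}).
\end{align*}
The last term equals $\theta^2-(p+p^{-1})^2$, and multiplying out the other two
gives \eqref{r3}.
\end{proof}

\begin{Theorem}[{\cite[Theorem~3.2]{K2}}]\label{main}
There is an algebra isomorphism from $AW(3,Q_0)$ onto $P\HH P$ such that
\[
K_0\mapsto(Y+q^{-1}abcd\,Y^{-1})P,\qquad K_1\mapsto(Z+Z^{-1})P.
\]
\end{Theorem}

By Lemma~\ref{aw}(i) and Proposition~\ref{hom} this homomorphism exists, and it
sends the element $z$ of $AW(3,Q_0)$ to $zP$. A linear map which takes a
spanning family to a basis is bijective. In view of Lemma~\ref{aw}(ii), the
theorem is therefore a consequence of the following lemma.

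\begin{Lemma}\label{basis}
The elements $x^my^nP$ and $x^mzy^nP$ $(m,n\ge0)$ form a basis of $P\HH P$.
\end{Lemma}

\begin{proof}
By Lemma~\ref{pair}(iii), $PF_u$ has the basis $P$, $Pu$ over $\CC[x]$. Since
$PuP\in\CC[x]P$ by \eqref{E}, another basis is $P$, $PuP^-$. Likewise $F_vP$
has the basis $P$, $P^-vP$ over $\CC[y]$. As $H_0=\CC P\oplus\CC P^-$,
Lemma~\ref{pbw} gives
\[
P\HH P\cong PF_u\otimes_{H_0}F_vP
=\bigl(\CC[x]P\otimes P\,\CC[y]\bigr)\oplus
\bigl(\CC[x]PuP^-\otimes P^-vP\,\CC[y]\bigr).
\]
So the elements $x^mPy^n$ and $x^m(PuP^-vP)y^n$ form a basis of $P\HH P$.
Finally, $uv=p^{-1}\bar t\bar w$, whence
\[
PuP^-vP=(pk)^{-1}P\bar wP-(PuP)(PvP).
\]
By \eqref{E} this is a nonzero multiple of $zP$ plus a linear combination of
$P$, $xP$, $yP$, $xyP$. Hence $PuP^-vP$ may be replaced by $zP$ in the basis.
\end{proof}

\begin{Remark}
In \cite{K2} the subalgebra of $\HH$ generated by $T_1$, $x$, $y$ is identified
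with a central extension $\widetilde{AW}(3,Q_0)$ of $AW(3,Q_0)$. The equality
$P\HH P=P\,\widetilde{AW}(3,Q_0)P$ stated there is the surjectivity in
Theorem~\ref{main}.
\end{Remark}

\section{The antispherical subalgebra}\label{s4}

The \emph{antispherical subalgebra} is $P^-\HH P^-$. Let
$AW(3,Q_0;qa,qb,c,d)$ denote the algebra $AW(3,Q_0)$ for the parameters
$qa$, $qb$, $c$, $d$.

\begin{Theorem}[{\cite[Theorem~4.2]{K2}}]\label{anti}
There is an algebra isomorphism from $AW(3,Q_0;qa,qb,c,d)$ onto $P^-\HH P^-$
such that
\[
K_0\mapsto q(Y+q^{-1}abcd\,Y^{-1})P^-,\qquad K_1\mapsto(Z+Z^{-1})P^-.
\]
\end{Theorem}

\begin{proof}
The relations \eqref{daha} do not distinguish between the two eigenvalues of
$t$. So Proposition~\ref{hom} and Lemma~\ref{basis} hold with $(k,P)$ replaced
by $(k^{-1},P^-)$. This keeps $\tau_u$, $\tau_v$, $\tau_w$ and changes $\theta$
into $pk+p^{-1}k^{-1}$. Replacing $(a,b,k)$ by $(qa,qb,qk)$ has the same effect
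on these four numbers, and it changes $\sigma$ into $q\sigma$. Now conclude as
for Theorem~\ref{main}, using Lemma~\ref{aw} for the shifted parameters. That
lemma puts no condition on the product of the first two parameters.
\end{proof}

\section{Centralizers and centers}\label{s5}

For completeness we derive the results of \cite[\S~5]{K2}. The first one is
deduced from the two isomorphisms in the same way as there.

\begin{Theorem}
The centralizer of $T_1$ in $\HH$ is generated by $T_1$, $x$ and $y$.
\end{Theorem}

\begin{proof}
These three elements commute with $T_1$. If $h$ commutes with $T_1$, then
$h=PhP+P^-hP^-$, and Theorems \ref{main} and \ref{anti} express both terms in
$T_1$, $x$, $y$.
\end{proof}

\begin{Theorem}
If $q$ is not a root of unity, then $\HH$ and $AW(3,Q_0)$ both have center
$\CC$.
\end{Theorem}

\begin{proof}
We use the standard leading-term argument for Hecke algebras. Put $X:=tu$ and
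$L:=\CC[X^{\pm1}]$. By the proof of Lemma~\ref{pbw}, the alternating words $W$
in $t$, $v$ form a basis of $\HH$ as a left $L$-module. The quadratic relations
for $u$ and $w'$ show that $tX-\bar Xt$ and $vX-q^{-1}\bar Xv$ lie in $L$.
Hence $tf(X)-f(\bar X)t$ and $vf(X)-f(q^{-1}\bar X)v$ lie in $L$ for all
$f\in L$. It follows that
\[
Wx=(q^jX+q^{-j}\bar X)W+(\text{an $L$-combination of shorter words}),
\]
where $|j|$ is the number of letters $v$ in $W$.

Suppose that $h=\sum f_WW$ commutes with $x$. Drop the terms with $W=1$ and
$W=t$, which lie in $F_u$ and commute with $x$. For a longest remaining word we
would get $f_W\,(q^jX+q^{-j}\bar X-x)=0$ with $f_W\ne0$ and $j\ne0$, which is
impossible. So $h\in F_u$. The same argument for the generators
$t,v,w,tu\bar t$ shows that an element commuting with $y$ lies in $F_v$.

Thus an element commuting with both $x$ and $y$ lies in $F_u\cap F_v=H_0$.
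Since $tv\ne vt$, the center of $\HH$ is $\CC$. A central element of $P\HH P$
also commutes with $x$ and $y$, so it lies in $H_0\cap P\HH P=\CC P$.
Theorem~\ref{main} completes the proof.
\end{proof}

\end{document}
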